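\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Normalizations of one-dimensional bad Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a subring of a discrete valuation ring $V$. We ask when $V$ is the normalization of an analytically ramified local Noetherian domain containing $B$. Olberding answered this when $B\subseteq V$ is an immediate extension of DVRs. We answer it for every $B$ when $V$ contains a field: such a domain exists if and only if $\Omega_{V/B}$ has a nonzero divisible quotient. In particular, a DVR of characteristic $p$ occurs as such a normalization exactly when it is not finite over its subring of $p$th powers. In mixed characteristic this criterion fails. There we show that $V$ occurs unless its quotient field and residue field have the same finite transcendence degree and a normalized trace is bounded, and we determine how far the converse holds.
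\end{abstract}

\maketitle

\section{Introduction}

Since the examples of Akizuki and Schmidt in the 1930s \cite{Akizuki,Schmidt}, it has been known that the normalization of a one-dimensional local Noetherian domain can fail to be a finitely generated module. By a theorem of Krull, this happens precisely when the domain is {\it analytically ramified}, that is, when its completion is not reduced. Further constructions of these ``bad'' rings appear in \cite{Bennett,FR,GL,HRS,Na}. The use of derivations for this purpose goes back to Ferrand and Raynaud \cite{FR}.

Olberding \cite{Olb} brought many of these examples together by asking which rank one discrete valuation rings (DVRs) are the normalization of such a domain. His main theorem concerns an immediate extension $U\subseteq V$ of DVRs with quotient fields $Q\subseteq F$. It states that an analytically ramified local Noetherian domain containing $U$ and having normalization $V$ exists if and only if $\Omega_{F/Q}\ne0$, and it parameterizes the stable rings of this kind \cite[Theorem 4.1 and Corollary 4.2]{Olb}. He also gave affirmative answers for equicharacteristic DVRs whose quotient field is separably generated of infinite transcendence degree over a countable subfield. He treated DVRs of function fields whose residue field is finitely generated, and several classes of complete DVRs \cite[Section 7]{Olb}. In characteristic $p$ he reduced the question to the existence of a suitable $U$ \cite[Theorem 6.5]{Olb}.

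The purpose of this article is to remove the immediate subring. Let $V$ be a DVR with quotient field $F$ and residue field $k$, and let $B$ be any subring. When $V$ contains a field, Theorem~\ref{equal} shows that {\it there is an analytically ramified local Noetherian domain containing $B$ and having normalization $V$ if and only if $\Omega_{V/B}$ has a nonzero divisible quotient}. More precisely, a stable domain of this kind with embedding dimension $s+1\ge2$ exists if and only if $\Omega_{V/B}$ maps onto $(F/V)^s$. The same holds in every characteristic under a mild hypothesis on residue fields, and then all the stable rings can be parameterized (Theorem~\ref{correspondence}). This contains Olberding's theorem, since $\Omega_{V/U}=\Omega_{F/Q}$ for an immediate extension.

In mixed characteristic the module of differentials does not always decide the question, and ramification theory enters. Combining Corollary~\ref{absolute} with Theorems~\ref{mixed} and~\ref{trace}, we obtain the following description of the DVRs that are {\it not} the normalization of any analytically ramified local Noetherian domain.
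\begin{itemize}
\item[(a)] In characteristic $p$, they are exactly those for which $V$ is finite over $V^p$.
\item[(b)] In equicharacteristic $0$, they are exactly those for which $\trdeg_\Q F=\trdeg_\Q k+1<\infty$.
\item[(c)] In mixed characteristic, they all satisfy $\trdeg_\Q F=\trdeg_{\F_p}k=n<\infty$, and the normalized trace $\tau$ of Section 7 is bounded on $V$. These conditions are also sufficient when $[k:k^p]\ge p^{n-1}$.
\end{itemize}
Thus, for instance, the only complete DVRs that do not occur are the rings $k[[t]]$ with $k$ of characteristic $p$ and $[k:k^p]<\infty$ (Corollary~\ref{complete}).

The examples in Section 8 show that (c) cannot be brought into the form of (a) and (b). One field can carry two DVRs with isomorphic completions, only one of which occurs. Moreover, the inequality in the last sentence of (c) cannot be dropped: already for $n=2$ and $k$ perfect, both answers are possible when $\tau$ is bounded. For the DVRs with bounded $\tau$ and $[k:k^p]<p^{n-1}$ we have no criterion in terms of classical invariants. What we have is Theorem~\ref{general}, a necessary and sufficient condition valid for all $V$ and $B$, but a less explicit one.

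The surjectivity of a differential, which is the central issue below, has been studied for algebraic extensions of $p$-adic fields in connection with $B_{\rm dR}^+$ by Colmez, Iovita and Zaharescu, Ohkubo and Berger \cite{Colmez,IZ,Ohkubo,Berger}. In particular, Berger uses Tate's normalized traces \cite{Tate} to prove that it fails for ramified $\Z_p$-extensions. The extensions in Section 7 are discretely valued, and we do not use those results.

\medskip

Rings are commutative with identity. Throughout, $V$ is a DVR with uniformizer $t$, quotient field $F$, residue field $k$ and absolute value $|\cdot|$. Completions are marked by a hat and residues by a bar. We put $E=F/V=\wh F/\wh V$, and write $M[t]$ for the submodule of a $V$-module $M$ killed by $t$. For a subring $B$ of $V$, we let $k_B$ be the quotient field of its image in $k$. A {\it $B$-derivation} is a derivation vanishing on $B$. A subring is {\it dense} if it is dense in the $t$-adic topology; equivalently, it contains a uniformizer and maps onto $k$. Differentials written without a base ring are taken over $\Z$.

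\section{Preliminaries on stable rings and differentials}

We collect here the known results on which the later sections depend.

\smallskip

{\bf (2.1)} {\it Bad stable rings.} A {\it bad stable ring} is a one-dimensional quasilocal domain, without finite normalization, in which each ideal $I$ satisfies $I^2=aI$ for some $a\in I$. A quasilocal domain $R$ is a bad stable ring if and only if its normalization is a DVR $V$ and $V/R$ is isomorphic, as an $R$-module, to a nonzero direct sum of copies of $E$. It is Noetherian of embedding dimension $s+1$ if and only if $V/R\cong E^s$ \cite[Theorem 4.2 and Corollary 4.3]{GFF}. By a theorem of Matlis, every one-dimensional analytically ramified local Noetherian domain has an overring that is a bad Noetherian stable ring of embedding dimension $2$; see \cite[Theorem 14.16]{Matlis} or \cite[Theorem 5.10]{GFF}.

\smallskip

{\bf (2.2)} {\it Corank.} For a $V$-module $M$, let $\cork M\in\{0,1,\dots,\infty\}$ be the supremum of the integers $s$ such that $M$ maps onto $E^s$. We use the elementary structure theory of modules over a DVR \cite{Kaplansky}.

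(a) Factoring out a submodule that is finitely generated, or is killed by a power of $t$, does not change the corank. Indeed, if $\phi:M\to E^s$ is onto, then so is $t^m\phi$, and for large $m$ this map kills the submodule. In particular, $\cork t^jM=\cork M$.

(b) Divisible modules are injective and are direct sums of copies of $E$ and $F$. Hence a nonzero divisible module has positive corank. Also $\cork(E^a\oplus F^b)=a+b$, since finitely generated submodules of a quotient of $E^a\oplus F^b$ need at most $a+b$ generators.

(c) Suppose $\rank M$ and $\dim_kM[t]$ are finite. Then $M=E^a\oplus T\oplus\Lambda$, with $T$ of finite length and $\Lambda$ torsion-free. Lifts of a basis of $\Lambda/t\Lambda$ generate a free submodule of $\Lambda$ with torsion-free divisible quotient. Therefore
$$\cork M=a+\rank M-\dim\Lambda/t\Lambda=\rank M+\dim M[t]-\dim M/tM.$$

\smallskip

{\bf (2.3)} {\it Differentials of a DVR.} Let $B$ be a subring of $V$, let $\Omega=\Omega_{V/B}$, and let $H_i$ denote Andr\'e--Quillen homology \cite{Andre}. Since $H_i(V,k,k)=0$ for $i\ge2$, the Jacobi--Zariski sequence gives $H_2(B,V,k)\cong H_2(B,k,k)$ and an exact sequence
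$$0\to H_1(B,V,k)\to H_1(B,k,k)\to tV/t^2V\to\Omega/t\Omega\to\Omega_{k/k_B}\to0.$$
Multiplication by $t$ on $V$ gives a second exact sequence
$$H_2(B,V,k)\to H_1(B,V,V)\xrightarrow{\ t\ }H_1(B,V,V)\to H_1(B,V,k)\to\Omega[t]\to0.$$

(a) If $B$ is a perfect field, then $H_1(B,k,k)=0$. Hence $\Omega$ is torsion-free and $0\to tV/t^2V\to\Omega/t\Omega\to\Omega_{k/B}\to0$ is exact.

(b) Let $B=U$ be a DVR dominated by $V$, with quotient field $Q$, and suppose $k/k_U$ is separable. Then $H_1(U,k,k)\cong k$ and $H_2(U,k,k)=0$. If $U$ contains a uniformizer of $V$, then $H_1(U,k,k)\to tV/t^2V$ is bijective, so $\Omega$ is torsion-free and $\Omega/t\Omega=\Omega_{k/k_U}$. In particular, $\Omega=\Omega_{F/Q}$ for an immediate extension.

(c) Suppose in (b) that $F/Q$ is separable, with no assumption on uniformizers. Then $H_1(U,V,V)$ is torsion-free and vanishes on tensoring with $F$, so it is zero. Thus $\Omega[t]\cong H_1(U,V,k)$ has dimension at most $1$, and $\dim\Omega/t\Omega=\dim\Omega[t]+\dim\Omega_{k/k_U}$. If $\dim_F\Omega_{F/Q}$ is finite, (2.2)(c) shows that $\dim_k\Omega_{k/k_U}$ is finite and
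$$\cork\Omega_{V/U}=\dim_F\Omega_{F/Q}-\dim_k\Omega_{k/k_U}.$$

\smallskip

{\bf (2.4)} {\it The $p$-rank.} The {\it $p$-rank} of a field $\ell$ of characteristic $p$ is $\dim_\ell\Omega_\ell$, the cardinality of a $p$-basis; see \cite[Section 26]{Matsumura}. A finite $p$-rank is preserved by finite and by separable algebraic extensions, cannot increase in an algebraic extension, and increases by $1$ on adjoining an indeterminate. If $\ell'/\ell$ is purely inseparable and both fields have the same finite $p$-rank, then $\ell'/\ell$ is finite. For if $b$ is a $p$-basis of $\ell'$, then it is also one of $\ell(b)$. So $\ell'/\ell(b)$ is separable by Mac Lane's criterion, whence $\ell'=\ell(b)$.

\section{Surjective derivations}

In this section we translate the problem into one about derivations and obtain a criterion that holds without any hypothesis. The first proposition is a reformulation of results in \cite[Sections 3 and 4]{GFF}.

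\begin{prop}\label{kernels}
The bad stable rings with normalization $V$ are the kernels of the surjective derivations $D:V\to N$, where $N$ is a nonzero torsion divisible $V$-module. Such a kernel is dense in $V$, and it is Noetherian of embedding dimension $s+1$ if and only if $N\cong E^s$.
\end{prop}

\begin{proof}
Let $R=\Ker D$. For each $v\in V$ we have $D(t^mv)=0$ for large $m$, so $R$ has quotient field $F$. Since $V/R\cong N$ is divisible, $V=R+t^mV$ for all $m$. A unit of $V$ lying in $R$ has its inverse in $R$, so $R$ is quasilocal. Given $x\in V$, choose $a\in R$ with $(x-a)Dx=0$. Then $x^2-2ax\in R$, so $V$ is integral over $R$. Now (2.1) applies. Note that, by density, $R$-linear maps between torsion $V$-modules are $V$-linear.

Conversely, let $R$ be a bad stable ring with normalization $V$. By (2.1) there is an $R$-linear surjection $D$ from $V$ onto a nonzero sum of copies of $E$, with kernel $R$. The map $(x,y)\mapsto D(xy)-xDy-yDx$ factors through $(V/R)\otimes_R(V/R)$. This module is zero because $V/R$ is torsion and divisible. Hence $D$ is a derivation.
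\end{proof}

For a subring $B$ of $V$, let $\delta(V/B)$ be the supremum of the integers $s\ge0$ for which there is a surjective $B$-derivation $V\to E^s$. When $B$ is the prime ring we write $\delta(V)$. Clearly
\begin{equation}\label{upper}
\delta(V/B)\le\cork\Omega_{V/B}.
\end{equation}
The proposition and the theorem of Matlis in (2.1) give:

\begin{cor}\label{delta}
There is an analytically ramified local Noetherian domain containing $B$ and having normalization $V$ if and only if $\delta(V/B)>0$. For an integer $s\ge1$, there is a bad Noetherian stable ring of embedding dimension $s+1$ containing $B$ and having normalization $V$ if and only if $s\le\delta(V/B)$. \qed
\end{cor}

The next two lemmas provide tests for surjectivity. Arguments of the same kind appear in \cite[Section 1]{Berger} and \cite[Lemma 3.2]{GFF}, respectively.

\begin{lem}\label{socle}
Let $D:V\to N$ be a derivation into a torsion module, and let $N_D=\bigcap_mD(t^mV)$. Then $N_D$ is a $V$-submodule of $N$. Moreover, $N_D=N$ if either $N[t]\subseteq N_D$, or $D$ is onto and $N$ is divisible.
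\end{lem}

\begin{proof}
Let $\xi\in N_D$ and $v\in V$. For large $m$, writing $\xi=Df$ with $f\in t^mV$, we have $fDv=0$ and so $v\xi=D(vf)$. Thus the subgroup $N_D$ is a submodule.

Suppose $N[t]\subseteq N_D$ and $t\xi\in N_D$. For large $m$, write $t\xi=D(tf)$ with $f\in t^mV$. Then $fDt=0$, so $\xi-Df\in N[t]\subseteq D(t^mV)$. Hence $\xi\in N_D$, and by induction $N_D=N$.

Finally, $D(t^m)=0$ for large $m$, so that $D(t^mV)=t^mD(V)$. This proves the last assertion.
\end{proof}

\begin{lem}\label{dense}
If $A$ is a dense subring of $V$, then $\Omega_{V/A}$ is divisible, and the induced derivation from $V$ to any torsion quotient of $\Omega_{V/A}$ is onto.
\end{lem}

\begin{proof}
Let $u\in A$ be a uniformizer. Each $v\in V$ has the form $a+uw$ with $a\in A$, so $dv=u\,dw$. This proves divisibility. If $D$ is the derivation into a torsion quotient and $v,w\in V$, choose $a\in A$ with $(v-a)Dw=0$. Then $vDw=D(aw)$.
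\end{proof}

\begin{thm}\label{general}
The following are equivalent for a subring $B$ of a DVR $V$.
\begin{itemize}
\item[(1)] There is an analytically ramified local Noetherian domain containing $B$ and having normalization $V$.
\item[(2)] There is a dense subring $A$ of $V$ with $B\subseteq A$ and $\Omega_{V/A}\ne0$.
\item[(3)] There is a sequence $f_m\to0$ in $V$ such that $\sum a_m\in tV$ for every finite $V$-linear relation $\sum a_m\,df_m=0$ in $\Omega_{V/B}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\epsilon$ generate $E[t]$. If (1) holds, there is a surjective $B$-derivation $D:V\to E$. Its kernel satisfies (2). By Lemma~\ref{socle} there are $f_m\in t^mV$ with $Df_m=\epsilon$, and these satisfy (3).

If (2) holds, then $\Omega_{V/A}$ maps onto $E$, and Lemma~\ref{dense} gives $\delta(V/B)>0$. If (3) holds, then $df_m\mapsto\epsilon$ defines a linear map on a submodule of $\Omega_{V/B}$. It extends to $\Omega_{V/B}$ because $E$ is injective. The resulting derivation is onto by Lemma~\ref{socle}.
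\end{proof}

The last argument also disposes of the case in which differentials are plentiful.

\begin{lem}\label{infinite}
Let $\Omega=\Omega_{V/B}$. If $\Omega$ has infinite rank, or if $t^j\Omega/t^{j+1}\Omega$ has infinite dimension for every $j$, then $\delta(V/B)=\infty$.
\end{lem}

\begin{proof}
Both hypotheses persist on factoring out a cyclic submodule, so we may assume $t\in B$. We find $f_m\in t^mV$ such that every relation among the $df_m$ has all of its coefficients in $tV$.

In the first case, take $f_m=t^mx_m$ with the $dx_m$ linearly independent. In the second case, since $d(t^mV)$ generates $t^m\Omega$, we may choose successively
$$f_m\in t^mV\quad\text{with}\quad df_m\notin t^{m+1}\Omega+\sum_{i<m}V\,df_i.$$
As $df_i\in t^{m+1}\Omega$ for $i>m$, no relation has a unit as its $m$th coefficient.

Given $s$, let $\epsilon_0,\dots,\epsilon_{s-1}$ be a basis of $E^s[t]$. Send $df_m$ to $\epsilon_i$ when $m\equiv i\pmod s$, and extend to a linear map $\Omega\to E^s$. By Lemma~\ref{socle}, the corresponding derivation is onto.
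\end{proof}

\section{Stable rings over a subring}

We now extend the correspondence of \cite[Theorem 4.1]{Olb} to subrings $B$ satisfying the following condition, in any characteristic.
\begin{itemize}
\item[$(*)$] There is a subfield $k'$ of $k$, finitely generated over $k_B$, such that either $k/k'$ is separable algebraic, or $F$ has characteristic $p$ and $k=k'[k^p]$.
\end{itemize}

\begin{thm}\label{correspondence}
Suppose $B$ satisfies $(*)$, and let $d:V\to\Omega=\Omega_{V/B}$ be the exterior differential. The maps
$$R\mapsto V\,dR\quad\text{and}\quad K\mapsto d^{-1}(K)$$
are inverse bijections between the bad stable rings containing $B$ and having normalization $V$, and the proper submodules $K$ of $\Omega$ such that $\Omega/K$ is torsion and divisible. In particular, $\delta(V/B)=\cork\Omega$.
\end{thm}

\begin{proof}
Let $K$ be such a submodule. We show first that $D:V\to N=\Omega/K$ is onto. Choose $x_1,\dots,x_c\in V$ whose residues generate $k'$ over $k_B$. Choose $m$ so large that $D(t^m)=0$ and $t^m$ kills $Dt,Dx_1,\dots,Dx_c$. Let $D'=t^mD$ and $A=\Ker D'$. Then $A$ is a quasilocal ring dominated by $V$, with $t\in A$ and $k'\subseteq k_A$.

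We claim that $k_A=k$. In characteristic $p$ we have $V^p\subseteq A$, which settles the second alternative in $(*)$. Under the first, let $\alpha\in k$, and let $P\in A[X]$ lift the minimal polynomial of $\alpha$ over $k_A$. If $x$ lifts $\alpha$, then so does $x^*=x-P(x)/P'(x)$, and
$$D'x^*=\frac{P(x)P''(x)}{P'(x)^2}\,D'x\in tV\,D'x.$$
Since $N$ is torsion, finitely many repetitions produce a lift of $\alpha$ in $A$.

Thus $A$ is dense. The image of $D'$ generates $t^mN=N$, so $D'$ is onto by Lemma~\ref{dense}. Since $D'v=D(t^mv)$, so is $D$.

By Proposition~\ref{kernels}, $R=d^{-1}(K)$ is a dense bad stable ring with normalization $V$, and every bad stable ring containing $B$ with normalization $V$ arises in this way. It remains to show that $K\subseteq V\,dR$. The module $\Omega/V\,dR=\Omega_{V/R}$ is torsion, so by Lemma~\ref{dense} each $\omega\in K$ is congruent modulo $V\,dR$ to some $dv$. Then $dv\in K$, so $v\in R$ and $\omega\in V\,dR$.
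\end{proof}

For an immediate extension we recover Olberding's theorem by (2.3)(b). For other extensions of DVRs, Lemma~\ref{infinite} and (2.3)(c) yield the following formula.

\begin{cor}
Let $U$ be a DVR dominated by $V$, with quotient field $Q$. Suppose $F/Q$ is separable and $k/k_U$ has a separating transcendence basis. If $\Omega_{F/Q}$ has infinite dimension, then $\delta(V/U)=\infty$. Otherwise
$$\delta(V/U)=\dim_F\Omega_{F/Q}-\trdeg_{k_U}k.$$
\end{cor}

\section{Analytic ramification in equal characteristic}

When $V$ contains a field, equality holds in \eqref{upper} for every $B$. The reduction to $(*)$ is made by enlarging $B$ in the manner of N\'eron's smoothening process \cite[Chapter 3]{BLR}.

\begin{lem}\label{neron}
Suppose $V$ contains a field and $t\in B$. Let $B_1$ be the ring of all $v\in V$ with $t\,dv=0$ in $\Omega_{V/B}$. Then $\Omega_{V/B_1}\cong t\Omega_{V/B}$.
\end{lem}

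\begin{proof}
We may replace $B$ by the kernel of $V\to\Omega_{V/B}$. Then $B$ contains the prime field and, in characteristic $p$, also $V^p$. We work in $\Omega_V$, which is torsion-free by (2.3)(a). Let $H\subseteq H_1$ be the submodules generated by $dB$ and $dB_1$. Then $tH_1\subseteq H$, and it suffices to prove that $t\omega\in H$ implies $\omega\in H_1$.

Choose $b_i\in B$ such that the $d\bar b_i$ form a basis of the subspace of $\Omega_k$ spanned by the $d\bar b$, $b\in B$. Let $H_0\subseteq H$ be generated by $dt$ and the $db_i$. By (2.3)(a) these generators are linearly independent modulo $t\Omega_V$, so $H_0\cap t\Omega_V=tH_0$.

Let $C=\Q[\{b_i\}]$ in characteristic $0$, and $C=V^p[\{b_i\}]$ in characteristic $p$. If $b\in B$, then $\bar b$ is algebraic over $k_C$ in the first case, and lies in $k_C$ in the second. In either case there are $P\in C[X]$ and $y\in V$ such that $P(b)=ty$ and $P'(b)$ is a unit. Since $t$ and $ty$ lie in $B$, we have $y\in B_1$. Differentiating the equation $P(b)=ty$ gives $db\in H_0+tH_1$.

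Thus $H\subseteq H_0+tH_1$. If $t\omega\in H$, it follows that $t\omega\in tH_0+tH_1=tH_1$, and hence $\omega\in H_1$.
\end{proof}

\begin{thm}\label{equal}
Let $V$ be a DVR containing a field, and let $B$ be any subring. Then $\delta(V/B)=\cork\Omega_{V/B}$, and the following are equivalent.
\begin{itemize}
\item[(1)] There is an analytically ramified local Noetherian domain containing $B$ and having normalization $V$.
\item[(2)] $\Omega_{V/B}$ has a nonzero divisible quotient.
\item[(3)] There is no $j$ for which $t^j\Omega_{V/B}$ is finitely generated.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Omega=\Omega_{V/B}$. In proving the equality we may assume $t\in B$, by \eqref{upper} and (2.2)(a). By Lemma~\ref{infinite} we may also assume that $t^j\Omega/t^{j+1}\Omega$ has finite dimension for some $j$. Applying Lemma~\ref{neron} $j$ times gives a ring $B'\supseteq B$ with $\Omega_{V/B'}\cong t^j\Omega$. Then $\Omega_{k/k_{B'}}$ has finite dimension. So $k/k_{B'}$ has a finite transcendence basis in characteristic $0$, and a finite $p$-basis in characteristic $p$. Thus $B'$ satisfies $(*)$, and Theorem~\ref{correspondence} gives
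$$\delta(V/B)\ge\delta(V/B')=\cork t^j\Omega=\cork\Omega.$$

This proves the equality, and with it the equivalence of (1) and (2). By (2.2), (2) implies (3). If (2) fails, then $\delta(V/B)=0$, so by Lemma~\ref{infinite} some $t^j\Omega/t^{j+1}\Omega$ has finite dimension. There is then a finitely generated $M\subseteq t^j\Omega$ with $t^j\Omega/M$ divisible. This quotient has corank $0$, so it vanishes and (3) fails.
\end{proof}

\begin{cor}\label{absolute}
Suppose $V$ contains a perfect field $k_0$. If $\Omega_{F/k_0}$ has infinite dimension, then $\delta(V/k_0)=\infty$. Otherwise
$$\delta(V/k_0)=\dim_F\Omega_{F/k_0}-\dim_k\Omega_{k/k_0}-1.$$
Hence an equicharacteristic DVR $V$ fails to be the normalization of an analytically ramified local Noetherian domain if and only if either
\begin{itemize}
\item[(a)] $V$ has characteristic $p$ and is finite over $V^p$, or
\item[(b)] $V$ has characteristic $0$ and $\trdeg_\Q F=\trdeg_\Q k+1<\infty$.
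\end{itemize}
\end{cor}

\begin{proof}
The values of $\delta$ follow from Lemma~\ref{infinite}, Theorem~\ref{equal}, (2.2)(c) and (2.3)(a). Now take $k_0$ to be the prime field. In characteristic $p$, the ring $V$ is finite over $V^p$ exactly when $[F:F^p]=p[k:k^p]<\infty$ \cite[Chapter VI, \S8.5]{Bourbaki}; see also \cite{DS}.
\end{proof}

Let $F/k_0$ be a finitely generated field extension, and suppose $k_0\subseteq V$. Recall that $V$ is {\it divisorial} if $\trdeg_{k_0}k=\trdeg_{k_0}F-1$, and that $k/k_0$ is then finitely generated. The next equivalence is proved in \cite[Theorem 7.3]{Olb} under the assumption that $k/k_0$ is finitely generated. We determine the ground fields over which that assumption can be removed.

\begin{cor}
In this situation, suppose $k_0$ has characteristic $0$ or finite $p$-rank. Then $V$ is the normalization of an analytically ramified local Noetherian domain containing $k_0$ if and only if $V$ is not divisorial.
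\end{cor}

\begin{proof}
In characteristic $0$ apply Corollary~\ref{absolute}. Suppose $k_0$ has finite $p$-rank $c$. Then $\Omega_{V/k_0}$ is the quotient of $\Omega_V$ by a finitely generated submodule, so $\delta(V/k_0)=\delta(V)$ by Theorem~\ref{equal}. The $p$-rank of $F$ is $c+\trdeg_{k_0}F$. That of $k$ is at most $c+\trdeg_{k_0}k$, with equality if $V$ is divisorial. Now apply Corollary~\ref{absolute} over $\F_p$.
\end{proof}

\begin{exmp}
The corollary fails for every $k_0$ of infinite $p$-rank. Let $a_1,a_2,\ldots\in k_0$ be $p$-independent, and put
$$A=k_0[t,z_1,z_2,\dots]/(z_i^p-a_i-tz_{i+1}:i\ge1).$$
The ring defined by the first $m$ relations in $t,z_1,\dots,z_{m+1}$ is free over $k_0[t,z_{m+1}]$. So $t$ is a nonzerodivisor in $A$, and $A\subseteq A[1/t]=k_0[t^{\pm1},z_1]$. Also $A/tA=k_0(a_1^{1/p},a_2^{1/p},\dots)$ is a field.

Let $V=A_{tA}$ and $P=\bigcap_mt^mV$. Then $V/P$ is a DVR. If $P\ne0$, its quotient field is a function field in one variable over $k_0$, which is impossible since its residue field is infinite over $k_0$. So $V$ is a non-divisorial DVR of $k_0(t,z_1)$. But $t\,dz_{i+1}=-z_{i+1}\,dt$ for all $i\ge1$, so $t\Omega_{V/k_0}$ is finitely generated and $\delta(V/k_0)=0$.
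\end{exmp}

\section{Analytic ramification in mixed characteristic}

From now on $F$ has characteristic $0$ and $k$ has characteristic $p$. We fix a DVR $U$ dominated by $V$, with perfect residue field and quotient field $Q$. The choice $U=\Z_{(p)}$ is always available, and $\delta(V/\Z_{(p)})=\delta(V)$. Put
$$n=\trdeg_QF,\qquad r=\trdeg_{k_U}k,\qquad e=\text{the $p$-rank of }k.$$
Then $e\le r\le n$.

A derivation $\partial:F\to\wh F$ is {\it bounded} if $\partial(V)$ is bounded. Since $\partial p=0$, this is the same as continuity. At the other extreme, $\partial$ has {\it dense graph} in $\wh F\times\wh F$ if and only if $\partial(t^mV)$ is dense in $\wh F$ for every $m$. This property is unaffected by multiplying $\partial$ by a nonzero element of $\wh F$, or by adding a bounded derivation.

\begin{lem}\label{graph}
The following are equivalent for a derivation $\partial:F\to\wh F$.
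\begin{itemize}
\item[(1)] $\partial$ has dense graph.
\item[(2)] The induced derivation $V\to E$ is onto.
\item[(3)] There is a sequence $f_m\to0$ in $F$ with $|\partial f_m-1|<1$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (1) implies (2) and (3). Under (2), Lemma~\ref{socle} gives $\partial(t^mV)+\wh V=\wh F$ for all $m$, and multiplying by powers of $p$ gives (1). Under (3), the same lemma shows that $t^{-1}\partial$ satisfies (2), so (1) holds.
\end{proof}

\begin{lem}\label{bounded}
If $e$ is finite, the bounded derivations $F\to\wh F$ form an $\wh F$-vector space of dimension at most $e$. If $n$ is finite, then the following hold.
\begin{itemize}
\item[(1)] The bounded $U$-derivations $F\to\wh F$ form a space of dimension exactly $e$.
\item[(2)] $\delta(V/U)>0$ if and only if some $U$-derivation $F\to\wh F$ has dense graph.
\end{itemize}
\end{lem}

\begin{proof}
A bounded derivation $\partial$ extends continuously to $\wh F$. The ring $\wh V$ is finite over a Cohen ring $C$ with residue field $k$, so $\partial$ is determined by its restriction to $C$. Let $c_1,\dots,c_e\in C$ lift a $p$-basis of $k$. Modulo $pC$, the ring $C$ is generated by the $c_i$ and by $p$th powers. So if $\partial c_i=0$ for all $i$, the bounded module $M=\wh V\partial(C)$ satisfies $M=pM$ and hence vanishes. This proves the first assertion.

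Let $n$ be finite, and write $\Omega_{V/U}=E^a\oplus T\oplus\Lambda$ as in (2.2)(c). The space in (1) is $\Hom_V(\Lambda,\wh V)\otimes_{\wh V}\wh F$, which has dimension $\lambda=\dim\Lambda/t\Lambda$. By (2.2)(c) and (2.3)(c), $a+n-\lambda=n-e$. Since $\lambda\le e$, we get $a=0$ and $\lambda=e$.

For (2), let $D:V\to E$ be a surjective $U$-derivation. After multiplying $D$ by a power of $p$, we may assume that the associated linear map kills $T$. Since $\Lambda$ is flat and $\wh V=\Hom_V(E,E)$, we have $\Ext^1_V(\Lambda,\wh V)=0$. So $D$ lifts to a $U$-derivation into $\wh F$. Both implications now follow from Lemma~\ref{graph}.
\end{proof}

\begin{lem}\label{polynomial}
Suppose $F=F'(y)$ with $y$ transcendental over a subfield $F'$. If $\partial=d/dy$ is not bounded, then it has dense graph.
\end{lem}

\begin{proof}
Let $\rho>0$. If $|\partial g|\le\rho|g|$ held for all $g\in F'[y]$, it would hold on $F$, and $\partial$ would be bounded. So there is a polynomial $g$ of least degree with $|\partial g|>\rho|g|$. By minimality, $|\partial^2g|\le\rho|\partial g|$. The element $f=g/\partial g$ then satisfies
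$$|f|<\rho^{-1}\quad\text{and}\quad|\partial f-1|=|f|\,|\partial^2g/\partial g|<1.$$
Now apply Lemma~\ref{graph}.
\end{proof}

\begin{thm}\label{mixed}
If $n$ is infinite, then $\delta(V/U)=\infty$. Otherwise
$$n-r\le\delta(V/U)\le n-e.$$
In particular, unless $n=r<\infty$, the ring $V$ is the normalization of an analytically ramified local Noetherian domain containing $U$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{infinite}, and the upper bound from \eqref{upper} and (2.3)(c).

For the lower bound, let $y_1,\dots,y_n$ be a transcendence basis of $F/Q$. Put $F_j=Q(y_1,\dots,y_j)$ and $V_j=V\cap F_j$. The residue field of the DVR $V_j$ has $p$-rank at most $r$. So if $j>r$, Lemma~\ref{bounded} shows that one of the $j$ partial derivatives of $F_j$ is unbounded on $V_j$. Renumbering $y_1,\dots,y_j$ for $j=n,n-1,\dots,r+1$ in turn, we may assume that this derivative is $\partial/\partial y_j$. By Lemma~\ref{polynomial}, it has dense graph as a derivation of $F_j$.

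Extend $\partial/\partial y_j$ from $F_n$ to $F$, and let $D_j:V\to E$ be the induced derivation. Set
$$D=(D_{r+1},\dots,D_n):V\to N=E^{n-r}.$$
Let $N_j\subseteq N$ consist of the vectors whose coordinates of index greater than $j$ vanish, so that $N_r=0$ and $N_n=N$. With $N_D$ as in Lemma~\ref{socle}, we prove by induction that $N_j\subseteq N_D$.

Suppose $N_{j-1}\subseteq N_D$, and let $\xi\in F_j/V_j\subseteq E$. For each $m$ there is $f\in F_j\cap t^mV$ with $D_jf=\xi$. Also $D_if=0$ for $i>j$. So the vector with $\xi$ in position $j$ and zeros elsewhere lies in $Df+N_{j-1}\subseteq D(t^mV)$. Hence it lies in $N_D$. Since $N_D$ is a $V$-module and $F_j/V_j$ generates $E$, we get $N_j\subseteq N_D$. Therefore $D$ is onto.
\end{proof}

We can now finish the classification of complete DVRs begun in \cite[Theorem 7.6]{Olb}. In this corollary the characteristic is arbitrary.

\begin{cor}\label{complete}
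Let $V$ be a complete DVR. If $V$ has characteristic $p$ and $[k:k^p]<\infty$, then $\delta(V)=0$. In all other cases $\delta(V)=\infty$.
\end{cor}

\begin{proof}
In characteristic $0$ the field $F$ is uncountable, so Lemma~\ref{infinite} applies. In characteristic $p$ we have $V\cong k[[t]]$. If $[k:k^p]$ is finite, then $V$ is finite over $V^p$. If not, then $\Omega_F$ has infinite dimension by (2.3)(a). Apply Corollary~\ref{absolute}.
\end{proof}

\section{Normalized traces}

We keep the notation of Section 6 and turn to the remaining case $n=r<\infty$. Choose $x_1,\dots,x_n\in V$ whose residues form a transcendence basis of $k/k_U$. Then $F$ is algebraic over $Q(x)=Q(x_1,\dots,x_n)$, and $V$ induces the Gauss valuation on $Q(x)$.

Let $L_0$ be the closure in $\wh F$ of the union of the finite unramified extensions of $\wh{Q(x)}$ contained in $\wh F$. By Hensel's lemma, its residue field is the separable closure of $k_U(\bar x)$ in $k$. This residue field has $p$-rank $n$, and $k$ is purely inseparable over it. The compositum $L=L_0F\subseteq\wh F$ is algebraic over $L_0$. The {\it normalized trace} is the $L_0$-linear map
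$$\tau:L\to L_0,\qquad\tau(g)=\frac{\Tr_{M/L_0}(g)}{[M:L_0]},$$
where $M$ is any finite extension of $L_0$ containing $g$.

The derivation $\partial_i=\partial/\partial x_i$ satisfies $|\partial_ia|\le|a|$ on $Q(x)$. It extends, with the same inequality, to $\wh{Q(x)}$, to its unramified extensions, and hence to $L_0$. It then extends uniquely to $L$. This extension preserves $F$ and every field between $L_0$ and $L$. It is continuous on finite extensions of $L_0$ and commutes with traces.

We shall use the fact that {\it the graph of $\partial_i$ on $F$ is dense in its graph on $L$}. To see this, note that the elements $g\in L$ for which $(g,\partial_ig)$ lies in the closure of the first graph form a ring containing $F$. This ring contains $\wh{Q(x)}F'$ for each finite extension $F'$ of $Q(x)$ in $F$, since $F'$ is dense in that field and $\partial_i$ is continuous there. By Hensel's lemma, these fields contain all the unramified extensions above. So the ring contains $L_0$, by continuity, and therefore equals $L$.

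Let $L_1=L_0(t)$, and let $\tau_1:L\to L_1$ be the normalized trace. For a finite extension $M$ of $L_1$ in $L$, put
$$\|M\|=\max\{|\tau_1(g)|:g\in M,\ |g|\le1\}.$$
This number is finite and at least $1$. The following lemma is suggested by the decomposition of $p$-adic differential modules according to spectral radius \cite[Chapter 6]{Kedlaya}. We give a direct proof.

\begin{lem}\label{slow}
Let $\Delta$ be a derivation of $L$ with $\Delta(L_1)\subseteq L_1$, and suppose that
\begin{itemize}
\item[(a)] $|\Delta a|<|a|$ for all nonzero $a\in L_1$, and
\item[(b)] no $f\in L$ satisfies both $|f|<1$ and $|\Delta f-1|<1$.
\end{itemize}
Then $L_\Delta=\{g\in L:\sup_j|\Delta^jg|<\infty\}$ is a field containing $L_1$ on which $|\Delta g|\le|g|$. Moreover, $\|M\|=\|M\cap L_\Delta\|$ for every finite extension $M$ of $L_1$ in $L$.
\end{lem}

\begin{proof}
We first observe that
\begin{equation}\label{convex}
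|\Delta g|>|g|\quad\text{implies}\quad|\Delta^2g|>|\Delta g|.
\end{equation}
Indeed, $f=g/\Delta g$ satisfies $|f|<1$ and $\Delta f-1=-f\Delta^2g/\Delta g$, so this follows from (b). Since the valuation is discrete, \eqref{convex} shows that $|\Delta g|\le|g|$ on $L_\Delta$. By the Leibniz rule, $L_\Delta$ is a ring containing $L_1$. It is a field because it is algebraic over $L_1$.

Let $\mathcal O_1\subseteq\mathcal O$ be the valuation rings of $L_1\subseteq M$, with residue fields $\ell_1\subseteq\ell$. Both are complete with uniformizer $t$, so $\nu:=[M:L_1]=[\ell:\ell_1]$. For $j\ge1$ put
$$S_j=\{g\in M:|\Delta^ig|\le1\text{ for }0\le i\le j\}.$$
This is an $\mathcal O_1$-submodule of $\mathcal O$ that spans $M$, so it is free of rank $\nu$. By (a) and the Leibniz rule, the map
$$S_j\to\ell^{\,j+1},\qquad g\mapsto(\bar g,\overline{\Delta g},\dots,\overline{\Delta^jg})$$
is $\mathcal O_1$-linear with kernel $tS_j$. So its image $\Gamma_j$ has dimension $\nu$ over $\ell_1$. Let $A_j\subseteq\ell$ be the projection of $\Gamma_j$ to the first coordinate, and let $Z=\{z\in\ell:(0,z)\in\Gamma_1\}$. Then $\dim A_1+\dim Z=\nu$.

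\smallskip
{\sc Claim 1:} $\ell=A_1\oplus Z$.
\smallskip

If not, then $A_1\cap Z\ne0$. So there are $g,h\in S_1$ with $|g|=1$, $|h|<1$ and $\overline{\Delta h}=\bar g$. Then $f=h/g$ contradicts (b).

\smallskip
{\sc Claim 2:} Each $\alpha\in A_1$ is the residue of an element of $\mathcal O\cap L_\Delta$.
\smallskip

Let $g\in S_j$ with $|g|<1$. By \eqref{convex}, $|\Delta^ig|<1$ for all $i<j$. So the image of $g$ in $\Gamma_j$ has the form $(0,\dots,0,z)$, and $z\in Z$ because $\Delta^{j-1}g\in S_1$. Hence $\dim A_j\ge\nu-\dim Z=\dim A_1$. As $A_j\subseteq A_1$, these spaces are equal. The sets $\{g\in S_j:\bar g=\alpha\}$ therefore form a descending chain of nonempty cosets of submodules of $\mathcal O$. A finitely generated module over a complete DVR is linearly compact, so they have a common element. This proves the claim.

\smallskip

Now choose $g\in\mathcal O$ with $|\tau_1(g)|=\|M\|$. By the two claims,
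$$g=g_0+\Delta h+tg'\quad\text{with}\quad g_0\in\mathcal O\cap L_\Delta\text{ and }h,g'\in\mathcal O.$$
By (a), $|\tau_1(\Delta h)|=|\Delta\tau_1(h)|<\|M\|$. Also $|\tau_1(tg')|<\|M\|$. Hence $|\tau_1(g_0)|=\|M\|$.
\end{proof}

\begin{thm}\label{trace}
Suppose $n=r<\infty$, and consider the following statements.
\begin{itemize}
\item[(1)] $\tau(V)$ is unbounded.
\item[(2)] One of the derivations $\partial_1,\dots,\partial_n$ of $F$ has dense graph.
\item[(3)] $V$ is the normalization of an analytically ramified local Noetherian domain containing $U$.
\end{itemize}
Then {\rm(1)} and {\rm(2)} are equivalent, and they imply {\rm(3)}. If $e\ge n-1$, all three are equivalent.
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1) Choose $f_m\in F$ with $f_m\to0$ and $\partial_if_m\to1$. If $\tau(V)$ is bounded, then $\tau$ is continuous on $F$. So $\tau(f_m)\to0$, while $\partial_i\tau(f_m)=\tau(\partial_if_m)\to1$. This contradicts the continuity of $\partial_i$ on $L_0$.

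(1) $\Rightarrow$ (2) Suppose no $\partial_i$ has dense graph. By Lemma~\ref{graph}, for large $m$ there is no $f\in F$ with $|f|<|p^m|$ and $|\partial_if-1|<1$. These conditions are open, so by the density of graphs noted above there is no such $f$ in $L$ either. Also $\partial_i$ is continuous on $L_1$. Thus for large $m$ each $\Delta_i=p^m\partial_i$ satisfies the hypotheses of Lemma~\ref{slow}.

Let $L_*=\bigcap_iL_{\Delta_i}$. The $\partial_i$ restrict to $n$ linearly independent bounded derivations of the discretely valued field $L_*$. By Lemma~\ref{bounded}, its residue field has $p$-rank at least $n$. By (2.4), this residue field is finite over that of $L_1$. Each finite subextension of $L_*/L_1$ has degree equal to its residue degree, so $L_*/L_1$ is finite.

Applying Lemma~\ref{slow} to $\Delta_1,\dots,\Delta_n$ in succession gives
$$\|M\|=\|M\cap L_*\|\le\|L_*\|$$
for every finite extension $M$ of $L_1$ in $L$. So $\tau_1(V)$ is bounded. Since $\tau=\tau\circ\tau_1$ and $L_1/L_0$ is finite, $\tau(V)$ is bounded too.

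(2) $\Rightarrow$ (3) This follows from Lemma~\ref{graph} and Corollary~\ref{delta}.

Finally, assume (3) and $e\ge n-1$. By Lemma~\ref{bounded}, some $U$-derivation $\partial:F\to\wh F$ has dense graph. By the same lemma, the bounded $U$-derivations have codimension at most $1$ in the space of all $U$-derivations, which has basis $\partial_1,\dots,\partial_n$. Since $\partial$ is unbounded, so is some $\partial_i$. This $\partial_i$ is the sum of a nonzero multiple of $\partial$ and a bounded derivation. Hence (2) holds.
\end{proof}

\section{Examples in mixed characteristic}

We finish by showing that the restrictions in the preceding results are needed. In each example $U=\Z_{(p)}$, and $F$ is an increasing union of rational function fields $F_m$ carrying compatible Gauss valuations. The union $V$ of their valuation rings $V_m$ is a DVR with uniformizer $p$. Its residue field is the perfect closure of a rational function field over $\F_p$ in $n$ variables. Thus $r=n$, $e=0$ and $L_0=\wh F_0$. By (2.3)(b), $\Omega_V\cong F^n$.

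The first example shows that Theorem~\ref{equal} fails in mixed characteristic, and by as much as possible.

\begin{exmp}\label{toric}
{\it For each $n\ge1$ there is a $V$ with $\cork\Omega_V=n$ and $\delta(V)=0$.}

Let $F_m=\Q(x_1^{1/p^m},\dots,x_n^{1/p^m})$. By Lemmas~\ref{graph} and~\ref{bounded}, it suffices to show that for each derivation $\partial=\sum c_ix_i\partial_i$ with $c_i\in\wh F$, we have $|\partial f-1|\ge1$ for all sufficiently small $f\in F$.

For $\alpha\in\Z[1/p]^n$ we have $\partial x^\alpha=c(\alpha)x^\alpha$, where $c(\alpha)=\sum\alpha_ic_i$. Let $b_1,\dots,b_s$ be a $\Z_p$-basis of $\wh V\cap\sum\Q_pc_i$. The residues of the $b_l$ are linearly independent over $\F_p$. Choose $m$ and $b_l'\in V_m$ with $b_l'\equiv b_l\pmod p$. Write $c(\alpha)=\sum\lambda_l(\alpha)b_l$ with $\lambda_l(\alpha)\in\Q_p$, and put $c'(\alpha)=\sum\lambda_l(\alpha)b_l'\in\wh F_m$. Then $c'(0)=0$ and
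$$|c(\alpha)-c'(\alpha)|\le|p|\max_l|\lambda_l(\alpha)|=|p|\,|c'(\alpha)|.$$

Let $\alpha$ range over the vectors with entries in $\Z[1/p]\cap[0,p^{-m})$. The $x^\alpha$ form a basis of $F$ over $F_m$, and their residues are linearly independent over the residue field of $V_m$. Hence $|\sum g_\alpha x^\alpha|=\max|g_\alpha|$ for $g_\alpha\in\wh F_m$.

Given $f=\sum f_\alpha x^\alpha$ with $f_\alpha\in F_m$, set $g=\sum c'(\alpha)f_\alpha x^\alpha$. Since $c'(0)=0$, we have $|g-1|=\max(1,|g|)$. The derivation $\partial$ is bounded on $V_m$, so $|\partial f_\alpha|<1$ for all $\alpha$ once $f$ is small. Then $|\partial f-g|<\max(1,|g|)$, and so $|\partial f-1|=|g-1|\ge1$.
\end{exmp}

The second example shows that the isomorphism classes of $F$ and $\wh V$ do not determine the answer. In equal characteristic they do, by Corollary~\ref{absolute}.

\begin{exmp}
{\it There are DVRs $V$ and $V'$ with the same quotient field and isomorphic completions such that $\delta(V)=1$ and $\delta(V')=0$.}

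Let $p=5$ and $a=(2+i)(2-i)^2\in\Z[i]$. Put $F_m=\Q(i)(x_m)$, where
$$x_m=x_{m+1}^{25}+ax_{m+1}.$$
Let $V$ and $V'$ be defined by the Gauss valuations over the primes $(2+i)$ and $(2-i)$, respectively. Both completions are isomorphic to the ring of Witt vectors of the perfect closure of $\F_5(X)$.

For $\partial=d/dx_0$ we have
$$\partial(a^mx_m)=\bigl(1+(2+i)x_{m+1}^{24}\bigr)\,\partial(a^{m+1}x_{m+1}).$$
So in $V$ we have $a^mx_m\to0$ and $|\partial(a^mx_m)-1|<1$. Hence $\delta(V)=1$ by Lemma~\ref{graph} and \eqref{upper}.

On the other hand, $\wh V'_{m+1}=\wh V'_m[x_{m+1}]$ has degree $25$ over $\wh V'_m$. Its different is generated by $25x_{m+1}^{24}+a$, which is $25$ times a unit. So the normalized trace maps $\wh V'_{m+1}$ into $\wh V'_m$. Thus $\tau(V')$ is bounded, and $\delta(V')=0$ by Theorem~\ref{trace}.
\end{exmp}

The last example shows that the inequality $e\ge n-1$ in Theorem~\ref{trace} cannot be weakened to $e\ge n-2$.

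\begin{exmp}
{\it There is a $V$ with $n=2$ such that $\tau(V)$ is bounded and $\delta(V)>0$.}

Let $q=p^3$, and put $F_m=\Q(z_m,z_{m+1})$, where $z_0,z_1$ are indeterminates and
$$z_m=pz_{m+1}+z_{m+2}^q.$$
The Gauss valuations are compatible because $\bar z_m=\bar z_{m+2}^{\,q}$. The ring $\wh V_{m+1}$ is free over $\wh V_m$ with basis $z_{m+2}^j$, $0\le j<q$. Since $z_{m+2}^q\in V_m$, every basis element other than $1$ has trace zero. Hence $\tau(V)\subseteq\wh V_0$.

Each map $\rho\mapsto1+pz_{m+2}^{q-1}/\rho$ contracts distances in $1+p\wh V$ by the factor $|p|$. So there are $\rho_m\in1+p\wh V$ with $\rho_m=1+pz_{m+2}^{q-1}/\rho_{m+1}$ for all $m$. Put $w_0=1$ and $w_{m+1}=w_m/\rho_m$. Then $w_m\in1+p\wh V$ and
$$w_m=w_{m+1}+pz_{m+2}^{q-1}w_{m+2}.$$
Let $\partial:F\to\wh F$ be the derivation with $\partial z_0=w_0$ and $\partial z_1=w_1/p$. Differentiating the defining relation shows that the elements $\partial(p^mz_m)$ satisfy the same recursion as the $w_m$. So $\partial(p^mz_m)=w_m$ for all $m$. By Lemma~\ref{graph}, $\partial$ has dense graph, and hence $\delta(V)>0$.

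By contrast, the ring of Example~\ref{toric} with $n=2$ has an isomorphic completion and, by Theorem~\ref{trace}, a bounded normalized trace. Yet it is not the normalization of any analytically ramified local Noetherian domain.
\end{exmp}

\end{document}
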